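\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RT}{\operatorname{RT}}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}

\title{Ramsey--Tur\'an densities of expansions\\ and a conjecture of Balogh and Lenz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey--Tur\'an density of an $r$-uniform hypergraph is the largest edge density of a host that avoids it and has sublinear independence number. We study this density for expansions, which arise from graphs by adding $r-2$ new vertices to every edge. We prove the conjecture of Balogh and Lenz that the density of an expanded clique is unchanged when the added vertices are allowed to coincide. We then determine it for every odd clique on at least $2r+1$ vertices: the expansion of $K_{2q+1}$ has the density of the balanced complete $q$-partite $r$-graph. The same formula holds for every graph of modified arboricity $2q+1$. For cliques on $r+2$ to $2r$ vertices, we determine the logarithm of the density up to an absolute constant factor. The exact values come from a rounding argument for weighted graphs, controlled by an exponential potential.
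\end{abstract}

\section{Introduction}

How dense can a hypergraph be if it avoids a fixed configuration and has no large independent set? For a family $\Hcal$ of $r$-uniform hypergraphs, or \emph{$r$-graphs}, let $\RT(n,\Hcal,m)$ be the maximum number of edges in an $\Hcal$-free $r$-graph with $n$ vertices and independence number at most $m$. The \emph{Ramsey--Tur\'an density} of $\Hcal$ is
\[
 \varrho(\Hcal)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\RT(n,\Hcal,\delta n)}{\binom nr}.
\]
For graphs, Erd\H{o}s and S\'os~\cite{ES70} proved that $\varrho(K_{2q+1})=1-\frac1q$, which is the ordinary Tur\'an density $\pi(K_{q+1})$. Even cliques were settled by Szemer\'edi~\cite{Sze72}, Bollob\'as and Erd\H{o}s~\cite{BE76}, and Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS83}.

For $r\ge3$, the condition on the independence number often has no effect. Erd\H{o}s and S\'os~\cite{ES82} showed that $\varrho(H)=\pi(H)$ whenever every edge of $H$ shares at least two vertices with another edge. Frankl and R\"odl~\cite{FR88} gave the first examples with $0<\varrho(H)<\pi(H)$. It is therefore natural to study hypergraphs whose edges meet in single vertices, and expansions are the basic examples.

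Throughout, $r\ge3$ is fixed. The \emph{expansion} $F^+$ of a graph $F$ is the $r$-graph obtained by adding $r-2$ new vertices to each edge of $F$, with different new vertices for different edges. The vertices of $F$ form its \emph{core}. Put
\[
 g(q)=\frac{r!}{q^r}\binom qr=\prod_{i=1}^{r-1}\Bigl(1-\frac iq\Bigr).
\]
This is the limiting density of the balanced complete $q$-partite $r$-graph. Mubayi~\cite{Mub06} proved that $\pi(K_{q+1}^+)=g(q)$ for $q\ge r$, and Pikhurko~\cite{Pik13} found the exact Tur\'an number for large $n$.

The extremal hypergraphs in these theorems have linear independent sets, which led Balogh and Lenz~\cite{BL13} to study $\varrho(K_s^+)$. They write $\mathrm{TK}^r(s)$ for $K_s^+$, and their parameter $\theta$ equals $\varrho/r!$. They observed that $\varrho(K_{r+1}^+)=0$, and they proved by a geometric construction that
\begin{equation}\label{eq:BL}
 \varrho(K_{r+2}^+)\ge g(r)\,2^{-\lceil r/2\rceil^2\binom r2}.
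\end{equation}

\subsection{The conjecture and exact densities}

Let $\Fcal_s$ be the family of $r$-graphs with a core of $s$ vertices such that every pair of core vertices lies in an edge, and every edge contains exactly two core vertices. Thus $K_s^+\in\Fcal_s$, but in other members the edges may share vertices outside the core.

For ordinary Tur\'an densities such coincidences are removed by supersaturation. Here the edges that keep the independence number small may number only $O(n)$, so a pair covered by one of them need not lie in any other edge. Indeed, the density does change if an edge may contain three or more core vertices~\cite{BL13}. Balogh and Lenz~\cite[Section~2]{BL13} conjectured that $\Fcal_s$ nevertheless has the same density as $K_s^+$. Our first result confirms this.

\begin{theorem}\label{thm:conj}
For all $s>r\ge3$, we have $\varrho(\Fcal_s)=\varrho(K_s^+)$.
\end{theorem}

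We next compute these densities, for more general graphs. Following~\cite{EHSS83}, the \emph{modified arboricity} $a(F)$ is the least $s$ such that $V(F)$ can be partitioned into $\lfloor s/2\rfloor$ sets inducing forests and, if $s$ is odd, one independent set. Empty sets are allowed. In particular, $a(K_s)=s$.

\begin{theorem}\label{thm:exact}
Let $q\ge r\ge3$, and let $F$ be a graph.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $a(F)=2q+1$, then $\varrho(F^+)=g(q)$.
 \item If $a(F)=2q+2$, then $g(q)\le\varrho(F^+)\le\sqrt{g(q)g(q+1)}$.
\end{enumerate}
\end{theorem}

For cliques, we obtain the hypergraph form of the Erd\H{o}s--S\'os theorem.

\begin{corollary}\label{cor:cliques}
For all $q\ge r\ge3$,
\[
 \varrho(\Fcal_{2q+1})=\varrho(K_{2q+1}^+)=\pi(K_{q+1}^+)=g(q)
 \qquad\text{and}\qquad
 g(q)<\varrho(K_{2q+2}^+)<g(q+1).
\]
\end{corollary}

For example, the $3$-uniform expansions of $K_7$ and $K_9$ have densities $\frac29$ and $\frac38$.

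\subsection{Small cliques}

The formula $g(q)$ vanishes for $q<r$, whereas~\eqref{eq:BL} shows that the density is positive from $s=r+2$ onwards. Our third theorem describes the range in between. Let $t(n,y)$ be the number of pairs lying inside the classes when $n$ points are divided as equally as possible into $y$ classes.

\begin{theorem}\label{thm:small}
Let $r\ge3$ and $r+2\le s\le2r$, and put $t=t(r,s-r-1)$. Then
\[
 g(r)\,r^{-10t}\le\varrho(K_s^+)\le g(r)\,r^{-t}.
\]
\end{theorem}

Thus $\log(1/\varrho(K_s^+))$ is determined up to a factor of $10$ throughout this range. For $s=r+2$, it has order $r^2\log r$, while~\eqref{eq:BL} gives an upper bound of order $r^4$. For $r=3$, our construction also improves the factor $2^{-12}$ in~\eqref{eq:BL} to $2^{-9}$. We do not determine the exact densities in Theorem~\ref{thm:small}, or those of larger even cliques.

\subsection{Rounding weighted templates}

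The upper bounds start from the weighted cluster graphs of Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS83}, in which we must count copies of $K_r$. This type of problem was studied by Balogh, Liu and Sharifzadeh~\cite{BLS17} and by Gao, Jiang, Liu and Sankar~\cite{GJLS24} in order to count cliques in graphs with small independence number. The latter authors showed that the expected periodic structure is optimal when the forbidden clique is large compared with $r$, but can fail otherwise.

Theorem~\ref{thm:exact} holds for every $q\ge r$ because hyperedges supply a second threshold. Among the $r$ vertices of an edge, two have many common neighbours as soon as the relevant density exceeds $\frac1r$. This pigeonhole principle is familiar from the study of $K_r$-independence numbers~\cite{EHSSS94}. We apply it to products of densities, which assigns a logarithmic cost to each pair of clusters. We then round the pair densities to $0$ or $1$, one at a time. Rounding up makes a larger core available, but only by the cost of the pair, while rounding down removes a whole cluster. An exponential potential balances these two effects.

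Section~\ref{sec:tools} contains the standard tools. In Section~\ref{sec:method} we formulate the template bounds and two construction principles, and we prove them in Section~\ref{sec:technical}. The theorems above are deduced in Section~\ref{sec:main}. Section~\ref{sec:remarks} describes what is left open.

\section{Preliminaries and tools}\label{sec:tools}

We write $\alpha(H)$ for the independence number of $H$. A pair $(A,B)$ of disjoint vertex sets in a graph is \emph{$\varepsilon$-regular} if $|d(A',B')-d(A,B)|\le\varepsilon$ whenever $A'\subseteq A$ and $B'\subseteq B$ have relative size at least $\varepsilon$. In that case, for each such $B'$, all but $\varepsilon|A|$ vertices of $A$ have at least $(d(A,B)-\varepsilon)|B'|$ neighbours in $B'$. We use Szemer\'edi's regularity lemma and the counting lemma in the following forms; see~\cite[Chapter~2]{Zhao23}.

\begin{lemma}\label{lem:regularity}
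For every $\varepsilon>0$ there is $k_1$ such that every sufficiently large $n$-vertex graph has a partition $V_0,V_1,\dots,V_k$ with $1/\varepsilon\le k\le k_1$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|$, in which all but $\varepsilon k^2$ pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $\varepsilon$-regular.

If $r$ of these classes are pairwise $\varepsilon$-regular, with densities $d_{ij}$, then the proportion of their transversals that are cliques is at most $\prod d_{ij}+\binom r2\varepsilon$.
\end{lemma}

We also need two facts about the uniform probability measure $\mu$ on the unit sphere in $\mathbb R^D$. The first is L\'evy's concentration inequality~\cite{Led01}. The second follows from~\cite{FS02} by subdividing cells.

\begin{lemma}\label{lem:sphere}
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For every $a>0$ there is $K$, independent of $D$, such that the $(K/\sqrt D)$-neighbourhood of any set of measure at least $a$ has measure at least $1-a$.
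 \item For every $D\ge2$ and $\theta>0$ there is $M$ such that, for every multiple $m$ of $M$, the sphere can be partitioned into $m$ cells of equal measure and diameter at most $\theta$.
\end{enumerate}
\end{lemma}

\subsection{Heavy pairs}

Fix a graph $F$ on $f$ vertices. A pair of vertices in an $n$-vertex $r$-graph is \emph{heavy} if it lies in more than $rf^2n^{r-3}$ edges. At most $rf^2n^{r-1}$ edges contain a pair that is not heavy.

\begin{lemma}\label{lem:complete}
Suppose that $V(F)$ is placed injectively in an $r$-graph $H$. Suppose also that some edges of $F$ have been extended to edges of $H$, using distinct new vertices outside $V(F)$, and that all remaining edges of $F$ are heavy pairs. Then $H$ contains $F^+$.
\end{lemma}

\begin{proof}
Extend the remaining edges one at a time. At most $rf^2$ vertices are in use at any stage, and at most $n^{r-3}$ edges contain a given pair together with a given third vertex. Hence each heavy pair lies in an edge whose other vertices are unused.
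\end{proof}

\subsection{Templates and Lagrangians}

A \emph{template} $p$ on a finite non-empty set $X$ assigns a number $p_{ij}\in[0,1]$ to each unordered pair of distinct elements. Its \emph{Lagrangian} is
\[
 \lambda(p)=\max_{\substack{x_i\ge0\\ \sum_i x_i=1}}\ r!\sum_{S\in\binom Xr}\ \prod_{i\in S}x_i\prod_{ij\in\binom S2}p_{ij}.
\]
Part (i) below is the symmetrization of Motzkin and Straus~\cite{MS65}.

\begin{lemma}\label{lem:lag}
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $p_{ij}=0$, then one of $i,j$ can be deleted without changing $\lambda(p)$.
 \item If all $p_{ij}$ equal $1$, then $\lambda(p)=g(|X|)$.
 \item For $m\ge r$, the ratio $g(m+1)/g(m)$ is non-increasing and lies in $(1,r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the objective is affine in $x_i$ when $x_i+x_j$ and the other coordinates are fixed. Part (ii) is Maclaurin's inequality. For (iii), each function $\log(1-i/x)$ is increasing and concave for $x>i$, and
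$g(r+1)/g(r)=(r+1)(1+\frac1r)^{-r}\le\frac{r+1}2$.
\end{proof}

\subsection{Sparse blowups}

The \emph{blowup} $H(t)$ replaces every vertex of $H$ by a class of $t$ vertices, and every edge by all transversals of its classes. A \emph{Berge cycle} of length $k$ consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, where indices are cyclic. The following random sparsification is due to R\"odl~\cite{Rod85} for graphs, and was used for hypergraphs in~\cite{BL13}. We include a proof of the form we need.

\begin{lemma}\label{lem:sparse}
Let $H$ be an $r$-graph on $m$ vertices with $\alpha(H)\le\delta m$, and let $h\ge3$. For all large $t$, the blowup $H(t)$ has a spanning subgraph with independence number at most $3\delta mt$ and no Berge cycle of length $3,\dots,h$.
\end{lemma}

\begin{proof}
Put $C=8(m+1)\delta^{-r}$, and retain each edge of $H(t)$ independently with probability $Ct^{1-r}$. A set $U$ of at least $3\delta mt$ vertices meets at least $2\delta m$ classes in at least $\delta t$ vertices each. These classes contain an edge of $H$, so $U$ spans at least $(\delta t)^r$ edges of $H(t)$. By Chernoff's inequality, the probability that $U$ retains fewer than $4(m+1)t$ edges is at most $e^{-(m+1)t}$. There are at most $2^{mt}$ sets $U$, so with probability $1-o(1)$ this happens for none of them.

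The expected number of retained Berge cycles of length $k$ is at most $(mt)^{k(r-1)}(Ct^{1-r})^k$, which does not depend on $t$. With probability $1-o(1)$, there are therefore fewer than $t$ cycles of the excluded lengths. After one edge is deleted from each of them, every $U$ still contains an edge.
\end{proof}

\section{Methods}\label{sec:method}

\subsection{Costs and rounding}

Define the \emph{cost} of a pair in a template by
\[
 w_{ij}=\begin{cases}
 0&\text{if }p_{ij}>\frac12,\\
 \log_r(1/p_{ij})&\text{if }\frac1r<p_{ij}\le\frac12,\\
 1&\text{if }p_{ij}\le\frac1r.
 \end{cases}
\]
In all three cases $p_{ij}\le r^{-w_{ij}}$. Write $w(Y)$ for the total cost of the pairs inside $Y$.

A set $Y\subseteq X$ is \emph{orderable} if it can be listed as $i_1,\dots,i_h$ so that $\sum_{b>a}w_{i_ai_b}<1$ for every $a$. Subsets of orderable sets are orderable. A \emph{clique} of $p$ is a set on whose pairs $p$ is positive. We call $p$ \emph{$s$-free} if $|K|+|Y|<s$ for every clique $K$ and every orderable $Y\subseteq K$.

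The elements of $X$ will be the classes of a regular partition. Each class in $K$ can receive an independent set of $F$, and each class in $Y$ can receive a forest instead.

\begin{proposition}\label{prop:reduction}
For every graph $F$ with at least one edge,
\[
 \varrho(F^+)\le\sup\{\lambda(p):p\text{ is an }a(F)\text{-free template}\}.
\]
\end{proposition}

The forests are supplied by the next lemma, a hypergraph version of the tree embedding step in~\cite{EHSS83}.

\begin{lemma}\label{lem:tree}
For every $\eta\in(0,1]$ and every positive integer $f$, there is $c>0$ with the following property. Let $H$ be an $r$-graph on $n$ vertices with $\alpha(H)<cn$, and let $(B_v)_{v\in V(H)}$ be events in a finite probability space. Suppose that every edge contains distinct vertices $u,v$ with $\Pr(B_u\cap B_v)\ge\eta$. Then, for every tree $T$ on at most $f$ vertices, $H$ contains a copy of $T^+$ whose core $S$ satisfies $\Pr(\bigcap_{v\in S}B_v)\ge c$.
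\end{lemma}

To bound the Lagrangian, we replace orderability by a quantity that changes gradually with the costs. The \emph{rank} of a template is
\[
 b(p)=\max\{|K|+|Y|-w(Y):K\text{ is a clique of }p,\ Y\subseteq K\}.
\]

\begin{lemma}[Rounding]\label{lem:round}
Let $1\le\sigma\le\sqrt r$, and suppose that $g(m)\le A\sigma^{2m}$ for every positive integer $m$. Then every template satisfies $\lambda(p)\le A\sigma^{b(p)}$. In particular, $\lambda(p)\le A\sigma^{s-1}$ if $p$ is $s$-free.
\end{lemma}

A template on $m$ elements with all entries $1$ has rank $2m$ and Lagrangian $g(m)$. The lemma says that an exponential bound for these templates extends to all templates. Log-concavity of $g$ lets us choose a bound that is tight at any prescribed $m\ge r$.

\subsection{Split hypergraphs}

An $r$-graph with a vertex partition is \emph{split} if each edge is either \emph{inner}, meaning contained in one part, or \emph{crossing}, meaning that it meets each part at most once. A \emph{double clique} is a set with at most two vertices in each part, every pair of which lies in an edge.

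\begin{proposition}\label{prop:transfer}
Let $d\ge0$. Suppose that for every $\delta>0$ there is a split $r$-graph, on $m$ vertices say, with the following properties:
\begin{enumerate}[label=\textup{(S\arabic*)}]
 \item it has at least $(d-\delta)m^r/r!$ crossing edges;
 \item its inner edges form an $r$-graph with independence number at most $\delta m$;
 \item it has no double clique of size $s$.
\end{enumerate}
Then $\varrho(\Fcal_s)\ge d$.
\end{proposition}

For Theorem~\ref{thm:conj}, we will extract such a split $r$-graph from an arbitrary $K_s^+$-free host. For the remaining lower bounds on cliques, we construct one geometrically.

Let $N_r$ be the least $N$ for which there are $c_1,\dots,c_r\in\{-1,1\}^N$ with the following property: whenever $a\ne b$ and $a'\ne b'$, some coordinate $h$ satisfies both $c_a(h)\ne c_b(h)$ and $c_{a'}(h)\ne c_{b'}(h)$. This is the condition underlying intersecting codes~\cite{CL85}. The three words with exactly one negative entry show that $N_3\le3$. In general,
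\begin{equation}\label{eq:Nr}
 2^{N_r}\le r^{10}.
\end{equation}
Indeed, choose the words at random with $N=\lfloor10\log_2r\rfloor$. A coordinate works for two given pairs with probability at least $\frac14$, and $\binom r2^2(\frac34)^N<\frac{r^4}4\cdot\frac43r^{-4}<1$.

\begin{proposition}\label{prop:geometric}
Partition $X$ into $y$ non-empty groups. Put $p_{ij}=2^{-N_r}$ when $i$ and $j$ lie in the same group, and $p_{ij}=1$ otherwise. Then $\varrho(\Fcal_{|X|+y+1})\ge\lambda(p)$.
\end{proposition}

The construction follows Bollob\'as and Erd\H{o}s~\cite{BE76} and the several-sphere constructions of Balogh and Lenz~\cite{BL12,BL13}. In~\cite{BL13}, two vertices are compared through $\lceil r/2\rceil^2$ inner products. The words $c_a$ reduce this number to $N_r$.

\section{Proofs of the technical ingredients}\label{sec:technical}

\subsection{The rounding lemma}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
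We first check that every pair with $u=p_{ij}\in(0,\frac12]$ and cost $w=w_{ij}$ satisfies
\begin{equation}\label{eq:step}
 u\sigma^w+(1-u)\sigma^{-1}\le1.
\end{equation}
The left side is a convex function of $\log\sigma$ and equals $1$ at $\sigma=1$. It therefore suffices to consider $\sigma=\sqrt r$. Since $r^w\le1/u$ and $\sqrt r\ge\sqrt3>1+\sqrt{1/2}\ge1+\sqrt u$, the left side is then at most
\[
 \sqrt u+\frac{1-u}{1+\sqrt u}=1.
\]

We prove that $\lambda(p)\le A\sigma^{b(p)}$ by induction on $|X|$ plus the number of pairs with $0<p_{ij}<1$. If some entry is zero, Lemma~\ref{lem:lag}(i) lets us delete an element. This does not increase the rank, so induction applies. If all entries equal $1$, then $\lambda(p)=g(|X|)$ and $b(p)=2|X|$, and the bound is the hypothesis.

We may now assume that $X$ is a clique and that some entry $u=p_{ij}$ lies in $(0,1)$. Let $p^+$ and $p^-$ be obtained by changing this entry to $1$ and to $0$, respectively. Induction applies to both. If $u>\frac12$, then $b(p^+)=b(p)$ and $\lambda(p)\le\lambda(p^+)$, and we are done.

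Suppose that $u\le\frac12$. Passing to $p^+$ lowers one cost by $w=w_{ij}$ and does not change the cliques. Hence $b(p^+)\le b(p)+w$. A clique $K$ of $p^-$ omits $i$ or $j$, so $|K|\le|X|-1$, and every $Y\subseteq K$ has the same cost in $p^-$ as in $p$. Since $X$ is a clique of $p$, it follows that $b(p^-)\le b(p)-1$. For fixed $x$, the objective defining $\lambda$ is affine in $p_{ij}$. By induction and~\eqref{eq:step},
\[
 \lambda(p)\le u\lambda(p^+)+(1-u)\lambda(p^-)
 \le A\sigma^{b(p)}\bigl(u\sigma^w+(1-u)\sigma^{-1}\bigr)\le A\sigma^{b(p)}.
\]

For the last assertion, choose $K,Y$ attaining $b(p)$ with $Y$ minimal. Every $i\in Y$ has total cost less than $1$ to the rest of $Y$, since otherwise it could be removed without lowering the objective. Thus $Y$ is orderable. If $p$ is $s$-free, then $b(p)\le|K|+|Y|\le s-1$.
\end{proof}

\subsection{The reduction to templates}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
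Put $D=\lceil4r^2f/\eta\rceil$ and $c=D^{-f-1}$. Let $L$ be a maximal subgraph of $H$ with maximum degree at most $D$ in which any two edges share at most one vertex.

Fewer than $n/2$ vertices have degree less than $D$ in $L$. Otherwise we could greedily select at least $n/(2rD)\ge cn$ of them, no two in a common edge of $L$. The selected set would contain an edge of $H$, and this edge could be added to $L$. Consequently,
\[
 e(L)\ge\frac{Dn}{2r}\ge\frac{2rfn}{\eta}.
\]
From each edge of $L$, choose a pair $uv$ with $\Pr(B_u\cap B_v)\ge\eta$. The chosen pairs are distinct and form a graph $\Gamma$ of maximum degree at most $D$.

For a random outcome $\omega$, let $\Gamma_\omega$ be the subgraph induced on $\{v:\omega\in B_v\}$. Its expected number of edges is at least $2rfn$. Repeatedly delete vertices of degree at most $rf$, and call the remaining graph $\Gamma'_\omega$. At most $rfn$ edges are lost, so the expected number of vertices of $\Gamma'_\omega$ is at least $n/D$.

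Fix a root of $T$. Call an embedding of $T$ in $\Gamma$ \emph{clean} if the corresponding edges of $L$ form a copy of $T^+$. Every vertex of $\Gamma'_\omega$ is the image of the root in a clean embedding inside $\Gamma'_\omega$. To see this, attach leaves one at a time. At any vertex $v$ of $\Gamma'_\omega$, more than $rf$ edges of $L$ are available, and they are disjoint outside $v$. At most $rf$ vertices have been used, so one of these edges avoids all of them except $v$.

The expected number of clean embeddings inside $\Gamma_\omega$ is thus at least $n/D$. There are at most $nD^{f-1}$ embeddings of $T$ in $\Gamma$. Some clean embedding therefore lies in $\Gamma_\omega$ with probability at least $D^{-f}\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Put $s=a(F)$ and $f=|V(F)|$. Fix $0<\gamma<\frac12$, and set $\eta=(\gamma/r^2)^s$. Let $c$ be the minimum of $(\gamma/2)^f$ and the constant from Lemma~\ref{lem:tree}. Choose $0<\varepsilon\le\min\{\gamma/2,c^s/(2s)\}$, let $k_1$ come from Lemma~\ref{lem:regularity}, and take $0<\delta<c^{s+1}/(4k_1)$.

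Let $H$ be an $F^+$-free $r$-graph on $n$ vertices, with $n$ large and $\alpha(H)\le\delta n$. Let $G$ be its graph of heavy pairs, and apply Lemma~\ref{lem:regularity} to $G$. Define a template on $[k]$ by $p_{ij}=\max\{d_G(V_i,V_j)-\gamma,0\}$ for regular pairs and $p_{ij}=0$ for irregular pairs.

All but $O(n^{r-1})$ edges of $H$ are cliques of $G$. Only $O_r(\varepsilon n^r)$ sets of size $r$ meet $V_0$, meet a class twice, or meet both classes of an irregular pair. The counting lemma, with the weights $x_i=1/k$, therefore gives
\begin{equation}\label{eq:count}
 r!\,e(H)\le\bigl(\lambda(p)+O_r(\gamma)\bigr)n^r.
\end{equation}
It remains to prove that $p$ is $s$-free, since $\gamma$ can be arbitrarily small.

Suppose otherwise. By passing to subsets, we obtain a clique $K$ and an orderable set $Y\subseteq K$ with $|K|+|Y|=s$. Then $|Y|\le\lfloor s/2\rfloor$. Every forest splits into two independent sets, so $V(F)$ has a partition $(A_i)_{i\in K}$ in which $A_i$ induces a forest for $i\in Y$ and is independent for $i\notin Y$.

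We place $A_i$ in $V_i$, first for the indices in $K\setminus Y$ and then for those in $Y$, in an order witnessing orderability. Empty sets $A_i$ are skipped. For each index $j$ not yet treated, let $U_j\subseteq V_j$ be the common neighbourhood in $G$ of all vertices placed so far. We will ensure that treating one index shrinks each later $U_j$ by a factor of at least $c$. In particular, $|U_j|\ge c^s|V_j|$ throughout.

Suppose that $i$ is the current index. Call $v\in U_i$ \emph{typical} if
\[
 |N_G(v)\cap U_j|\ge(p_{ij}+\gamma/2)|U_j|\qquad\text{for every later index }j.
\]
By regularity, the set $U$ of typical vertices has size at least $(c^s-s\varepsilon)|V_i|\ge c^sn/(4k_1)$. If $i\notin Y$, we place the vertices of $A_i$ one at a time, using an unused typical vertex and updating the sets $U_j$ after each choice. The total shrinkage factor is at least $(\gamma/2)^f\ge c$.

Now let $i\in Y$. We claim that every edge $e$ of $H[U]$ contains distinct vertices $u,v$ such that
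\begin{equation}\label{eq:goodpair}
 |N_G(u)\cap N_G(v)\cap U_j|\ge\frac{\gamma}{r^2}|U_j|\qquad\text{for every later index }j.
\end{equation}
If $p_{ij}>\frac12$, any two typical vertices satisfy this inequality for $j$. Let $J$ be the set of later indices with $p_{ij}\le\frac12$, and assume that it is non-empty. Orderability gives $\sum_{j\in J}w_{ij}<1$, and hence $\prod_{j\in J}p_{ij}>\frac1r$. For $v\in e$, the box $\prod_{j\in J}(N_G(v)\cap U_j)$ has relative size at least
\[
 \prod_{j\in J}(p_{ij}+\gamma/2)\ge(1+\gamma)\prod_{j\in J}p_{ij}>\frac{1+\gamma}r
\]
in $\prod_{j\in J}U_j$. By inclusion--exclusion, two of these $r$ boxes intersect in a set of relative size at least $\gamma/\binom r2$. The intersection is a box, so each of its sides has at least this relative size. This proves~\eqref{eq:goodpair}.

Choose one vertex uniformly and independently from each later $U_j$, and let $B_v$ be the event that $v$ is adjacent in $G$ to all of them. By~\eqref{eq:goodpair}, every edge of $H[U]$ contains a pair with $\Pr(B_u\cap B_v)\ge\eta$. Also, $\alpha(H[U])\le\delta n<c|U|$. Apply Lemma~\ref{lem:tree} to a tree on $A_i$ containing $F[A_i]$. We obtain a copy of $F[A_i]^+$ inside $V_i$ whose core has a common neighbourhood of relative size at least $c$ in every later $U_j$, as required.

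At the end, each edge of $F$ inside a set $A_i$ has been extended within $V_i$. Every other edge of $F$ is a heavy pair. Lemma~\ref{lem:complete} now gives a copy of $F^+$, a contradiction.
\end{proof}

\subsection{The two constructions}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $H$ satisfy (S1)--(S3). For large $t$, form $H^*$ from $H(t)$ as follows. Keep all crossing edges, and replace the inner edges by the subgraph supplied by Lemma~\ref{lem:sparse} with $h=3$. Then $H^*$ has at least $(d-\delta)(mt)^r/r!$ edges and independence number at most $3\delta mt$.

Suppose that $H^*$ contains a member of $\Fcal_s$ with core $S$. If three vertices of $S$ lie in one part, then their three pairs are covered by inner edges. These edges are distinct, because each contains exactly two core vertices. They form a Berge cycle of length $3$, which is impossible. Thus $S$ has at most two vertices in each part.

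Every pair of $S$ lies in an edge of $H(t)$. Its projection is therefore a pair of distinct vertices lying in an edge of $H$. Hence $S$ projects to a double clique of size $s$, contrary to (S3). So $H^*$ is $\Fcal_s$-free. Let $t\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometric}]
Fix $0<\delta<1$. Choose positive rational weights $x_i$, summing to $1$, for which the objective defining $\lambda(p)$ exceeds $\lambda(p)-\delta/2$. Put $N=N_r$, and let $c_1,\dots,c_r$ be the corresponding words.

Let $d$ be large and put $\theta=d^{-1/3}$. Write the points of the unit sphere in $(\mathbb R^d)^N$ as $z=(z^1,\dots,z^N)$. Each word $c_a$ acts as an isometry by
\[
 c_az=(c_a(1)z^1,\dots,c_a(N)z^N).
\]
Choose $m$ sufficiently large and divisible. For each $i\in X$, use Lemma~\ref{lem:sphere}(ii) to partition a copy of the sphere into $x_im$ cells of equal measure and diameter at most $\theta$. The part $V_i$ consists of one uniformly random point from each cell, with all choices independent.

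A set of $r$ distinct vertices in one part is an inner edge if it can be listed as $v_1,\dots,v_r$ so that, for some point $z$ of the sphere,
\[
 \|v_a-c_az\|\le2\theta\qquad(1\le a\le r).
\]
Vertices $u\in V_i$ and $v\in V_j$, with $i\ne j$, are \emph{compatible} if $i$ and $j$ lie in different groups, or if
\[
 \langle u^h,v^h\rangle>4\theta^2\qquad(1\le h\le N).
\]
The crossing edges are the sets of $r$ pairwise compatible vertices in distinct parts. We verify (S1)--(S3).

For (S1), let $z_1,\dots,z_r$ be independent uniform points of the sphere. Represent them as normalized standard Gaussian vectors. The law of large numbers and the central limit theorem show that the variables $N\sqrt d\,\langle z_a^h,z_b^h\rangle$, for $a<b$ and $h\in[N]$, converge jointly to independent standard normal variables. Since $\theta^2\sqrt d\to0$, the probability that $r$ random points from the parts indexed by $S$ are pairwise compatible tends to $\prod_{ij\in\binom S2}p_{ij}$. The cells have equal measure, so for large $d$ the expected number of crossing edges is at least $(\lambda(p)-\delta)m^r/r!$. Fix an outcome with at least this many.

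For (S2), let $U\subseteq V_i$ have size at least $\delta|V_i|$. Choose disjoint subsets $U_1,\dots,U_r\subseteq U$, each of size at least $\delta|V_i|/(2r)$. Let $W_a$ be the $\theta$-neighbourhood of the union of the cells belonging to $U_a$. Since $\theta\sqrt d\to\infty$, Lemma~\ref{lem:sphere}(i) gives $\mu(W_a)>1-\frac1r$ for large $d$. Hence some $z$ satisfies $c_az\in W_a$ for every $a$. Each $U_a$ then contains a vertex within distance $2\theta$ of $c_az$, and these vertices form an inner edge in $U$. Summing over the parts proves (S2).

For (S3), suppose that a double clique contains distinct $u,u'\in V_i$ and distinct $v,v'\in V_j$, where $i\ne j$ lie in the same group. Each of the pairs $uu'$ and $vv'$ lies in an inner edge. By the choice of the words, there is a coordinate $h$ in which both pairs receive opposite signs. Thus $\|u^h+u'^h\|\le4\theta$ and $\|v^h+v'^h\|\le4\theta$, so
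\[
 \langle u^h+u'^h,v^h+v'^h\rangle\le16\theta^2.
\]
But all four pairs between $\{u,u'\}$ and $\{v,v'\}$ are compatible, so this inner product exceeds $16\theta^2$. The contradiction shows that a double clique has two vertices in at most one part of each group. Its size is therefore at most $|X|+y$. Proposition~\ref{prop:transfer} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{The Balogh--Lenz conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Put $d=\varrho(K_s^+)$. Since $K_s^+\in\Fcal_s$, we have $\varrho(\Fcal_s)\le d$. For the converse, we may assume that $d>0$, and we verify the hypothesis of Proposition~\ref{prop:transfer}.

Given $\delta>0$, put $k=\lceil r^2/\delta\rceil$. There are arbitrarily large $n$ and $K_s^+$-free $r$-graphs $H$ on $n$ vertices with
\[
 \alpha(H)\le\frac{\delta n}k\qquad\text{and}\qquad e(H)\ge\Bigl(d-\frac\delta4\Bigr)\binom nr.
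\]
Divide $V(H)$ into $k$ parts as equally as possible. Keep every edge contained in one part, and every crossing edge all of whose pairs are heavy with respect to $K_s$. Discard the other edges. The result is a split $r$-graph.

The proportion of $r$-sets that meet some part twice is at most $\binom r2/k\le\delta/2$. Only $O(n^{r-1})$ edges contain a pair that is not heavy. This gives (S1) for large $n$. A set of more than $\delta n$ vertices has more than $\delta n/k$ vertices in one part, and hence contains an inner edge. This gives (S2).

Suppose that $S$ is a double clique of size $s$. For each part containing two vertices of $S$, choose an inner edge through them. These edges are pairwise disjoint, and each meets $S$ in exactly two vertices. Every other pair of $S$ lies in a retained crossing edge, and is therefore heavy in $H$. Lemma~\ref{lem:complete} gives a copy of $K_s^+$ in $H$, a contradiction. Thus (S3) holds, and $\varrho(\Fcal_s)\ge d$.
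\end{proof}

\begin{remark}
The construction in Proposition~\ref{prop:transfer} works for all large $t$, and deleting fewer than $m$ vertices gives every large order. Hence both sides of Theorem~\ref{thm:conj} are unchanged if the upper limit in the definition of $\varrho$ is replaced by a lower limit.
\end{remark}

\subsection{Exact densities}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\sigma^2=g(q+1)/g(q)$, with $\sigma>0$. By Lemma~\ref{lem:lag}(iii), we have $1<\sigma\le\sqrt r$ and
\[
 g(m)\le g(q)\sigma^{2(m-q)}
\]
for every $m\ge r$. This also holds for $1\le m<r$, where $g(m)=0$. Apply Lemma~\ref{lem:round} with $A=g(q)\sigma^{-2q}$. Together with Proposition~\ref{prop:reduction}, it gives
\[
 \varrho(F^+)\le g(q)\,\sigma^{a(F)-1-2q}.
\]
This is the upper bound in both (i) and (ii).

For the lower bound, fix $\delta>0$, and let $H$ be the disjoint union of $q$ complete $r$-graphs of equal order. If its order $m$ is large, then $\alpha(H)=q(r-1)\le\delta m$. Apply Lemma~\ref{lem:sparse} with $h=|V(F)|$, and add every $r$-set that meets each of the $q$ blown-up parts at most once. The resulting $r$-graph has at least $g(q)(mt)^r/r!$ edges and independence number at most $3\delta mt$.

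Suppose that it contains $F^+$. An edge of $F$ with both ends in one part must be extended to an inner edge. A cycle of $F$ within one part would therefore give a Berge cycle of inner edges of length at most $h$. Hence the parts divide $V(F)$ into $q$ sets inducing forests, contrary to $a(F)>2q$. It follows that $\varrho(F^+)\ge g(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cliques}]
The equalities follow from Theorems~\ref{thm:conj} and~\ref{thm:exact}, together with Mubayi's theorem. Theorem~\ref{thm:exact}(ii) also gives $\varrho(K_{2q+2}^+)<g(q+1)$.

For the remaining inequality, apply Proposition~\ref{prop:geometric} with $|X|=q+1$ and $y=q$. Give weight $\frac1{2q}$ to each element of the unique group of size two, and weight $\frac1q$ to every other element. The $r$-sets containing at most one element of that group contribute exactly $g(q)$ to the objective. Those containing both contribute a positive amount. Hence $\varrho(K_{2q+2}^+)\ge\varrho(\Fcal_{2q+2})>g(q)$.
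\end{proof}

\subsection{Small cliques}

We use the identity
\begin{equation}\label{eq:t}
 t(n,z)=\sum_{i\ge1}\max\{n-iz,0\},
\end{equation}
obtained by adding the points to the $z$ classes in cyclic order and counting the new pairs.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Put $y=s-r-1$, so that $1\le y\le r-1$. Divide a set $X$ of size $r$ as equally as possible into $y$ groups. Proposition~\ref{prop:geometric}, uniform weights and~\eqref{eq:Nr} give
\[
 \varrho(K_s^+)\ge g(r)\,2^{-N_rt}\ge g(r)\,r^{-10t}.
\]

For the upper bound, we first claim that if every orderable subset of a set $S$ has size at most $z$, then
\begin{equation}\label{eq:cost}
 w(S)\ge t(|S|,z).
\end{equation}
We use induction on $n=|S|$; the case $n\le z$ is immediate. Choose a maximal orderable set $Y\subseteq S$, so that $1\le|Y|\le z$. Every $i\in S\setminus Y$ has total cost at least $1$ to $Y$, since otherwise it could be placed at the front of the order. By induction and~\eqref{eq:t},
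\[
 w(S)\ge n-|Y|+t(n-|Y|,z)\ge n-z+t(n-z,z)=t(n,z).
\]

Now let $p$ be an $s$-free template. By Lemma~\ref{lem:lag}(i), we may assume that its ground set $X$ is a clique. If $|X|<r$, then $\lambda(p)=0$, so write $|X|=r+j$ with $j\ge0$. Every orderable set has size at most $s-1-|X|=y-j$. In particular, $y-j\ge1$. For each $r$-set $S\subseteq X$, equations~\eqref{eq:t} and~\eqref{eq:cost} give
\[
 w(S)\ge t(r,y-j)\ge t+j.
\]
The product of the entries of $p$ on $S$ is therefore at most $r^{-t-j}$. By Lemma~\ref{lem:lag}(ii) and (iii),
\[
 \lambda(p)\le g(r+j)\,r^{-t-j}\le g(r)\,r^{-t}.
\]
Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Odd cliques on at least $2r+1$ vertices need no geometry: complete multipartite hypergraphs, with sparse hypergraphs inside their parts, are asymptotically extremal. Our lower bounds for the other cliques use spheres, and there a gap remains. We mention two questions.

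\medskip
\noindent\emph{The density between two parts.}
Consider two $r$-graphs with sublinear independence number and a bipartite graph between their vertex sets. Suppose that no pair covered by an edge on one side is completely joined to a pair covered by an edge on the other. The construction in Proposition~\ref{prop:geometric} attains bipartite density $2^{-N_r}-o(1)$, and the pigeonhole argument for~\eqref{eq:goodpair} gives the upper bound $\frac1r+o(1)$. What is the best possible density? If $2^{-N_r}$ could be replaced by $\frac1r$ in Proposition~\ref{prop:geometric}, the upper bound in Theorem~\ref{thm:small} would be exact. In the first case, $r=3$ and $s=5$, our results give
\[
 \frac29\cdot\frac1{8^3}\le\varrho(K_5^+)\le\frac29\cdot\frac1{3^3}.
\]

\medskip
\noindent\emph{Even modified arboricity.}
When $a(F)=2q+2$ and $q\ge r$, Theorem~\ref{thm:exact} places $\varrho(F^+)$ in an interval with left endpoint $g(q)$, and Corollary~\ref{cor:cliques} shows that cliques lie above this endpoint. For which graphs is the endpoint attained? Our construction for cliques uses the fact that a core with two vertices in each of two parts contains all four pairs between them. A graph whose cross edges can be arranged to avoid this configuration calls for a different argument.

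\end{document}
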